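\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\la}{\lambda}
\newcommand{\bx}{{\bf x}}
\newcommand{\bu}{{\bf u}}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{A short derivation of the equations of isoperiodic deformations of hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega$ be a differential with a single double pole at infinity on a hyperelliptic curve branched over $0,\infty,x_1,\dots,x_g,u_1,\dots,u_g$. Dragovi\'c and Shramchenko proved that if the $u_j$ depend on the $x_k$ in such a way that no period of $\Omega$ changes, then they solve an explicit second order system with rational coefficients. We give a short proof of this theorem, in every genus and for arbitrary complex periods. The proof uses one expansion at a branch point and partial fractions, and it condenses the system into a single formula. The same expansion gives the criterion for existence and uniqueness of the deformations, as well as their reality for Hill curves.
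\end{abstract}

\tableofcontents

\section{Introduction}

The spatial frequencies of a finite-gap solution of the Korteweg-de Vries equation are the periods of a differential of the second kind on its hyperelliptic spectral curve. To deform a periodic solution without changing its period, one therefore has to move the branch points while keeping certain Abelian integrals fixed. For the Hill curves, which correspond to real periodic potentials, the resulting families go back to the works of McKean and van Moerbeke \cite{MM} and of Marchenko and Ostrovskii \cite{MO}.

Although this constraint is transcendental, it leads to rational differential equations. Let the branch points be $0,\infty,x_1,\dots,x_g,u_1,\dots,u_g$, and let $\Omega$ have a double pole at infinity and no other poles. Dragovi\'c and Shramchenko \cite[Theorem 5]{DS} found a closed second order system with rational coefficients for the functions $u_j(x_1,\dots,x_g)$ that keep the periods of $\Omega$ constant. Their proof applies the Rauch formulas to the values of $\Omega$ at the ramification points. This brings in the Riemann bidifferential and its normalization constants, which are then removed by five lemmas on sums of residues. They treat differentials of the third kind by the same method in \cite{DS2}.

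We prove their theorem without introducing these objects. Our starting point is well known: {\it a variation of $\Omega$ that preserves its periods is an exact differential.} This is the basis of the period preserving flows of Grinevich and Schmidt \cite{GS}. It appears earlier in \cite{EFMS,Kr}, and expanding such a relation at the branch points is a standard device of Whitham theory \cite{FFM}. Grinevich and Schmidt obtain rational first order equations by adjoining the zeros of $\Omega$ to the unknowns; see also \cite[Section 4]{HKS}. To reach a system for the branch points alone, one still has to eliminate the additional unknowns.

What we add is a choice of unknowns for which the elimination is immediate. We divide the numerator of $\Omega$ by $\la\prod_k(\la-x_k)$ and take the residues $r_0,\dots,r_g$ of the quotient. For each $m$, the numbers $r_1,\dots,r_g$ turn out to be proportional to the numbers $(u_m-x_k)\,\partial u_m/\partial x_k$. Thus first order equations for the residues are already second order equations for $u_m$. The outcome is formula \eqref{compact}, which covers the mixed and the repeated derivatives at once. No assumption on the zeros of $\Omega$ is needed, and no result of the papers cited above is used in the proofs.

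Section \ref{sect_setting} fixes the notation. In Section \ref{sect_deformations} we prove one lemma and deduce the main theorem from it. In Section \ref{sect_existence} we use the same lemma to recover the existence, uniqueness and reality statements of \cite{DS}.

\section{Hyperelliptic surfaces and isoperiodic families}
\label{sect_setting}

\subsection{The curves}

Let $g\geq1$ and put $x_0=0$. Throughout the paper, {\it the index $i$ runs over $0,1,\dots,g$, and the indices $j,k,l,m,n,s$ run over $1,\dots,g$.} Consider the compact Riemann surfaces of the curves
\begin{equation}
\label{curve}
\mu^2=\prod_i(\la-x_i)\prod_j(\la-u_j),
\end{equation}
where the $2g+1$ finite branch points are distinct. We call a function or a differential {\it odd} if it changes sign under $(\la,\mu)\mapsto(\la,-\mu)$.

Our statements are local in the parameters. We therefore let $(\bx,\bu)=(x_1,\dots,x_g,u_1,\dots,u_g)$ vary in a small ball $\cS\subset\mathbb C^{2g}$. Over this ball we fix a canonical homology basis $\{a_j,b_j\}$ whose projections to the $\la$-plane do not move and avoid the branch points. At the point $P_\infty$ over $\la=\infty$ we use the coordinate $\zeta=\la^{-1/2}$, with the sign fixed by $\mu\zeta^{2g+1}\to1$.

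\subsection{The differential of the second kind}

Fix any $\alpha\in\mathbb C^g$. Let $\Omega$ be the differential that is holomorphic away from $P_\infty$, equals $(\zeta^{-2}+O(1))\,d\zeta$ at $P_\infty$, and has $a$-periods $\alpha$. This is the differential of \cite{DS}; the opposite choice of sign for $\zeta$ amounts to replacing $(\Omega,\alpha)$ by $(-\Omega,-\alpha)$. We have
\[
\Omega=-\frac12 f\,d\la,\qquad f=\frac{Q(\la)}{\mu},
\]
with $Q$ a monic polynomial of degree $g$. Indeed, any such $Q$ gives the required pole. Since the $\la^{j-1}d\la/\mu$ form a basis of holomorphic differentials, the $a$-periods determine the lower coefficients of $Q$ through a nondegenerate linear system. In particular, these coefficients and the vector $\beta$ of $b$-periods of $\Omega$ are holomorphic on $\cS$.

We factor $f$ according to the splitting of the branch points into two groups:
\begin{equation}
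\label{factor}
f=hy,\qquad h(\la)=\frac{Q(\la)}{\prod_i(\la-x_i)}=\sum_i\frac{r_i}{\la-x_i},\qquad y=\frac{\mu}{\prod_j(\la-u_j)}.
\end{equation}
As $Q$ is monic, $\sum_i r_i=1$. Define the following holomorphic functions on $\cS$:
\[
h_m=h(u_m),\qquad Y_i=\frac{\prod_{0\leq i'\leq g,\ i'\neq i}(x_i-x_{i'})}{\prod_j(x_i-u_j)},\qquad
Z_m=\frac{\prod_i(u_m-x_i)}{\prod_{j\neq m}(u_m-u_j)}.
\]
The last two do not vanish, and they give the leading terms of $y^2$ at the branch points:
\begin{equation}
\label{leading}
y^2\sim Y_i\,(\la-x_i)\quad\text{as }\la\to x_i,\qquad\qquad y^2\sim\frac{Z_m}{\la-u_m}\quad\text{as }\la\to u_m.
\end{equation}
Note that $h_m=0$ exactly when $\Omega$ vanishes at the ramification point $P_{u_m}=(u_m,0)$.

\subsection{Isoperiodic families}

An {\it isoperiodic family} is a map $\bx\mapsto\bu(\bx)$, defined on an open subset of $\mathbb C^g$, such that $\beta(\bx,\bu(\bx))$ is constant. We take the map to be holomorphic; Theorem \ref{thm_existence} will show that continuity implies this. For such a family we write
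\begin{equation}
\label{p}
p_{mk}=\frac{\partial u_m}{\partial x_k},\qquad p_{m0}=1-\sum_k p_{mk}.
\end{equation}

\section{Isoperiodic deformations in arbitrary genus}
\label{sect_deformations}

\subsection{Variations preserving the periods}

Let $\delta$ denote the derivative along a tangent vector at a point of $\cS$, with $\la$ held fixed. In particular, $\delta x_0=0$.

\begin{lemma}
\label{lemma}
If $\delta\beta=0$, then for all $k$ and $m$
\begin{align}
h_m\,\delta u_m&=\sum_i\frac{r_i\,\delta x_i}{u_m-x_i},\label{du}\\
2\,\delta h_m+h_m\,\delta\log Z_m&=-\sum_i\frac{r_i}{u_m-x_i}\,\delta\log(u_m-x_i),\label{dh}\\
2\,\delta r_k+r_k\,\delta\log Y_k&=\sum_{i\neq k}r_i\,\delta\log(x_k-x_i).\label{dr}
\end{align}
\end{lemma}
{\it Proof.} The differential $\delta f\,d\la$ is meromorphic and odd. It is regular at $P_\infty$, where $f=\zeta+O(\zeta^3)$ and so $\delta f=O(\zeta^3)$. Its poles thus lie at the finite ramification points, where an odd differential has no residue. Its periods are $-2\delta\alpha=0$ and $-2\delta\beta=0$. Hence $\delta f=\partial_\la F$ for a meromorphic function $F$, which we may replace by its odd part. Then $R=F/y$ is a rational function of $\la$. It has no poles outside the finite branch points, and it vanishes at infinity, where $y$ has a pole.

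Let $e$ be a finite branch point and put $t=\la-e$. Near $e$ we have $f=t^{-1/2}(c_e+O(t))$, the second factor being a power series in $t$ that depends holomorphically on $(\bx,\bu)$. The operator $\delta+(\delta e)\partial_\la$ annihilates $t$, so it acts only on the coefficients of this series:
\[
\partial_\la(F+f\,\delta e)=\big(\delta+(\delta e)\partial_\la\big)f=t^{-1/2}\big(\delta c_e+O(t)\big).
\]
We integrate. No constant appears, because $F+f\,\delta e$ is odd:
\[
(R+h\,\delta e)\,y=t^{1/2}\big(2\,\delta c_e+O(t)\big).
\]
By \eqref{factor} and \eqref{leading}, $c_{x_i}=r_i\sqrt{Y_i}$ and $c_{u_m}=h_m\sqrt{Z_m}$, where the square roots are the leading coefficients of $y$. Dividing by $y$, we obtain
\begin{align}
R+h\,\delta x_i&=2\,\delta r_i+r_i\,\delta\log Y_i+O(\la-x_i),\label{atx}\\
R+h\,\delta u_m&=(2\,\delta h_m+h_m\,\delta\log Z_m)(\la-u_m)+O\big((\la-u_m)^2\big).\label{atu}
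\end{align}
So $R$ is regular at each $u_m$ and has principal part $-r_i\,\delta x_i/(\la-x_i)$ at $x_i$. Since $R(\infty)=0$, it is the sum of these principal parts, and therefore
\[
R+h\,\delta e=\sum_i r_i\,\frac{\delta(e-x_i)}{\la-x_i}.
\]
Substitute this into the left hand sides of \eqref{atx} and \eqref{atu}. The value and the first derivative of \eqref{atu} at $\la=u_m$ give \eqref{du} and \eqref{dh}. The value of \eqref{atx} with $i=k$ at $\la=x_k$ gives \eqref{dr}.
$\Box$

\subsection{First derivatives of the branch points}

The next statement is the counterpart of \cite[Theorem 4]{DS} in our variables.

\begin{theorem}
\label{thm_first}
At every point of an isoperiodic family, $h_m\neq0$ and
\begin{equation}
\label{first}
p_{mi}=\frac{r_i}{(u_m-x_i)\,h_m},\qquad m=1,\dots,g,\quad i=0,\dots,g.
\end{equation}
\end{theorem}
{\it Proof.} Taking for $\delta$ the derivative in $x_k$ along the family, we get $h_mp_{mk}=r_k/(u_m-x_k)$ from \eqref{du}. If $h_m=0$, then $r_1=\dots=r_g=0$, so $h=1/\la$ and $h_m=1/u_m$, a contradiction. This proves \eqref{first} for $i\geq1$. The case $i=0$ follows because each side of \eqref{first} sums to $1$ over $i$.
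$\Box$

\subsection{The second order system}

To state the equations of \cite{DS}, we give names to the groups of terms that occur in them:
\begin{align*}
\sigma_m={}&\sum_{j\neq m}\frac1{u_m-u_j},\qquad\qquad
S^m_{kn}=p_{mk}\sum_{j\neq m}\Big(\frac1{u_m-u_j}-\frac1{x_k-u_j}\Big)p_{jn},\\
A_m={}&p_{m0}\prod_{s\neq m}\frac{u_s-u_m}{u_s}\bigg(\frac1{u_m}-\sum_{j\neq m}\frac1{u_m-u_j}\prod_{s\neq j}\frac{u_s}{u_s-u_j}\bigg)\\
&-\sum_l p_{ml}\bigg(\frac1{x_l-u_m}\prod_{s\neq m}\frac{u_m-u_s}{x_l-u_s}
+\sum_{j\neq m}\frac{x_l-u_m}{(x_l-u_j)(u_m-u_j)}\,\frac{\prod_{s\neq m}(u_m-u_s)}{\prod_{s\neq j}(u_j-u_s)}\bigg),\\
B_{mk}={}&p_{m0}\prod_{s\neq m}\frac{u_s-x_k}{u_s}\bigg(\frac1{x_k}-\sum_j\frac1{x_k-u_j}\prod_{s\neq j}\frac{u_s}{u_s-u_j}\bigg)\\
&-\sum_{l\neq k}\frac{p_{ml}}{x_l-x_k}\prod_{s\neq m}\frac{x_k-u_s}{x_l-u_s}
-\sum_{l,j}p_{ml}\,\frac{x_l-u_m}{(x_l-u_j)(x_k-u_m)}\prod_{s\neq j}\frac{x_k-u_s}{u_j-u_s}.
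\end{align*}
We also put
\[
\Pi_{mk}=\prod_{i\neq k}\frac{u_m-x_i}{x_k-x_i}\prod_{j\neq m}\frac{x_k-u_j}{u_m-u_j}=-\frac{Z_m}{(u_m-x_k)^2\,Y_k}.
\]

\begin{theorem}
\label{thm_main}
Let $g\geq1$ and $\alpha\in\mathbb C^g$, and let $d$ be the exterior derivative in $\bx$ along an isoperiodic family. Then for all $m$ and $k$
\begin{equation}
\label{compact}
2\,dp_{mk}=p_{mk}\,d\log\Pi_{mk}+p_{mk}\sum_ip_{mi}\,d\log(u_m-x_i)+\sum_{i\neq k}p_{mi}\,\frac{u_m-x_i}{u_m-x_k}\,d\log(x_k-x_i).
\end{equation}
Consequently, for $n\neq k$
\begin{multline}
\label{mixed}
2\frac{\partial^2u_m}{\partial x_k\partial x_n}
=p_{mk}\Big(\frac1{x_k-x_n}+\frac1{x_n-u_m}\Big)+p_{mn}\Big(\frac1{x_n-x_k}+\frac1{x_k-u_m}\Big)\\
+p_{mk}p_{mn}\bigg(\sum_{i\neq k,n}\frac1{u_m-x_i}-2\sigma_m+A_m\bigg)+\frac12\big(S^m_{kn}+S^m_{nk}\big),
\end{multline}
and
\begin{multline}
\label{repeated}
2\frac{\partial^2u_m}{\partial x_k^2}
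=p_{mk}\bigg(-\sum_{i\neq k}\frac1{x_k-x_i}+\sum_{j\neq m}\frac2{x_k-u_j}+\frac1{x_k-u_m}\bigg)\\
+p_{mk}^2\bigg(\sum_{i\neq k}\frac1{u_m-x_i}-2\sigma_m+\frac1{x_k-u_m}+A_m\bigg)+S^m_{kk}+B_{mk}.
\end{multline}
\end{theorem}

Equations \eqref{mixed} and \eqref{repeated} are, term by term, the two equations of \cite[Theorem 5]{DS} multiplied by $2$. The summands $1/u_m$ and $-1/x_k$ written separately there are our terms with $i=0$, and the factor $\sum_l\partial u_m/\partial x_l-1$ is $-p_{m0}$.

\medskip
\noindent{\it Proof.} Part 1 proves \eqref{compact}. Part 2 only rewrites it in the form \eqref{mixed}, \eqref{repeated}.

\paragraph{Part 1: formula \eqref{compact}.}
Differentiating \eqref{first} gives
\[
2\,dp_{mk}=\frac{2\,dr_k}{(u_m-x_k)h_m}-p_{mk}\,\frac{2\,dh_m}{h_m}-2p_{mk}\,d\log(u_m-x_k).
\]
Lemma \ref{lemma} applies to every vector tangent to the family. Since $r_i/h_m=(u_m-x_i)p_{mi}$, equations \eqref{dr} and \eqref{dh} read
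\begin{align*}
\frac{2\,dr_k}{(u_m-x_k)h_m}&=-p_{mk}\,d\log Y_k+\sum_{i\neq k}p_{mi}\,\frac{u_m-x_i}{u_m-x_k}\,d\log(x_k-x_i),\\
-\frac{2\,dh_m}{h_m}&=d\log Z_m+\sum_ip_{mi}\,d\log(u_m-x_i).
\end{align*}
Substituting these two expressions yields \eqref{compact}.

\paragraph{Part 2: equations \eqref{mixed} and \eqref{repeated}.}
We first evaluate $A_m$ and $B_{mk}$ by partial fractions; similar sums are evaluated in this way in \cite[Section 4.3]{DS2}. Let $U(z)=\prod_s(z-u_s)$ and $U_j(z)=U(z)/(z-u_j)$. Take the expansion $1/U(w)=\sum_j1/\big((w-u_j)U_j(u_j)\big)$, subtract the same expansion of $1/U(z)$, and multiply by $(z-u_m)U_m(w)/(z-w)$. The result is
\begin{equation}
\label{fractions}
\frac{U_m(w)}{(z-w)\,U_m(z)}+\sum_j\frac{(z-u_m)\,U_m(w)}{(z-u_j)(w-u_j)\,U_j(u_j)}=\frac1{z-w}+\frac1{w-u_m}.
\end{equation}
Using $U_j(0)/U_m(0)=u_m/u_j$ and $U_j(w)/(w-u_m)=U_m(w)/(w-u_j)$, we recognize every coefficient of $A_m$ and $B_{mk}$ in the left hand side of \eqref{fractions}:
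\begin{itemize}
\item For $i\neq k$, the coefficient of $-p_{mi}$ in $B_{mk}$ is the whole left hand side at $(z,w)=(x_i,x_k)$.
\item The coefficient of $-p_{mk}$ in $B_{mk}$ is the sum over $j$ alone, at $z=w=x_k$. Moving the first term to the right and letting $z\to w$ shows that it equals $\sum_j1/(x_k-u_j)$.
\item The coefficient of $-p_{mi}$ in $A_m$ is the left hand side without the term $j=m$, at $(z,w)=(x_i,u_m)$. The omitted term is $U_m(w)/\big((w-u_m)U_m(u_m)\big)$. Moving it to the right and letting $w\to u_m$ shows that the coefficient equals $1/(x_i-u_m)-\sigma_m$.
\end{itemize}
As $\sum_ip_{mi}=1$, we conclude that
\begin{equation}
\label{AB}
A_m=\sigma_m+\sum_i\frac{p_{mi}}{u_m-x_i},\qquad
B_{mk}=\sum_{i\neq k}p_{mi}\Big(\frac1{x_k-x_i}+\frac1{u_m-x_k}\Big)-\sum_j\frac{p_{mk}}{x_k-u_j}.
\end{equation}

Now let $T_1,T_2,T_3$ be the coefficients of $dx_n$ in the three terms on the right of \eqref{compact}. By \eqref{AB} and the identity $\frac{u_m-x_i}{(u_m-x_k)(x_k-x_i)}=\frac1{x_k-x_i}+\frac1{u_m-x_k}$, they are
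\begin{align*}
T_1&=p_{mk}p_{mn}\bigg(\sum_{i\neq k}\frac1{u_m-x_i}-\sigma_m\bigg)+S^m_{kn}+p_{mk}\cdot
\begin{cases}
\frac1{x_k-x_n}+\frac1{x_n-u_m},&n\neq k,\\[4pt]
\sum_{j\neq m}\frac1{x_k-u_j}-\sum_{i\neq k}\frac1{x_k-x_i},&n=k,
\end{cases}\\
T_2&=p_{mk}p_{mn}\Big(A_m-\sigma_m-\frac1{u_m-x_n}\Big),\\
T_3&=\begin{cases}
p_{mn}\big(\frac1{x_n-x_k}+\frac1{x_k-u_m}\big),&n\neq k,\\[4pt]
B_{mk}+p_{mk}\sum_j\frac1{x_k-u_j},&n=k.
\end{cases}
\end{align*}
For $n=k$, their sum is the right hand side of \eqref{repeated}. For $n\neq k$, it is the right hand side of \eqref{mixed} with $S^m_{kn}$ in place of $\frac12(S^m_{kn}+S^m_{nk})$. All other terms of that equation are symmetric in $k$ and $n$, so exchanging the two indices and averaging gives \eqref{mixed}.
$\Box$

\begin{example}
For $g=1$, write $x=x_1$ and $u=u_1$. Then $\Pi_{11}=u/x$, $p_{11}=u'$ and $p_{10}=1-u'$, and \eqref{compact} becomes
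\[
2u''=u'\Big(\frac{u'}u-\frac1x\Big)+(u')^2(1-u')\Big(\frac1u+\frac1{x-u}\Big)+(1-u')\Big(\frac1x+\frac1{u-x}\Big).
\]
This is the equation of \cite[Theorem 1]{DS}.
\end{example}

\section{Existence of the deformations and Hill curves}
\label{sect_existence}

The next theorem contains \cite[Theorem 6]{DS}. As in \cite[Theorem 1]{HKS}, the rank of the period map is read off from its kernel.

\begin{theorem}
\label{thm_existence}
A continuous isoperiodic family passes through a point of $\cS$ if and only if, at this point, $\Omega$ vanishes at none of $P_{u_1},\dots,P_{u_g}$. The family is then locally unique and holomorphic.
\end{theorem}
{\it Proof.} Suppose that all $h_m$ are nonzero. If $\delta\bx=0$ and $\delta\beta=0$, then $\delta\bu=0$ by \eqref{du}. Thus the matrix $\partial\beta/\partial\bu$ is invertible. By the implicit function theorem, the level set $M$ of $\beta$ is, near the given point, the graph of a holomorphic map $\bu(\bx)$. This gives existence and uniqueness.

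Conversely, suppose that a continuous family passes through the point. The polynomial $Q$ vanishes at no more than $g$ of the $2g$ points $x_k,u_j$. The previous paragraph therefore applies after these points are relabelled, and $M$ is locally a complex manifold of dimension $g$. By invariance of domain, the continuous injection $\bx\mapsto(\bx,\bu(\bx))$ has an open image in $M$. Its inverse, the projection to $\bx$, is a holomorphic bijection between complex manifolds of equal dimension, and such a map is biholomorphic \cite[Chapter 0]{GH}. Hence the family is holomorphic, and $h_m\neq0$ by Theorem \ref{thm_first}.
$\Box$

\medskip
Suppose now that the finite branch points are real, and list them as $E_0<\dots<E_{2g}$. Let $a_j$ encircle the gap $[E_{2j-1},E_{2j}]$, let $b_j$ encircle $[E_0,E_{2j-1}]$, and take $\alpha=0$. Then $-\Omega$ is the differential of the quasi-momentum. In this normalization, a Hill curve of period $T$ is one for which $T\beta\in2\pi\mathbb Z^g$; see \cite[Section 1]{GS}. The reality statement of \cite[Corollary 4]{DS} can now be proved directly.

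\begin{corollary}
Every curve with real branch points, with cycles and $\alpha$ chosen as above, lies in a locally unique isoperiodic family, and $\bu(\bx)$ is real for real $\bx$ near the initial point. If the initial curve is a Hill curve of period $T$, then so are all these real curves.
\end{corollary}
{\it Proof.} For real $(\bx,\bu)$, the vanishing of the $a$-periods means that $\int_{E_{2j-1}}^{E_{2j}}Q\,d\la/|\mu|=0$ for all $j$. This linear system is real, so $Q$ is real, and $Q$ changes sign inside each gap. This accounts for all $g$ zeros of $Q$. None of them is a branch point, so Theorem \ref{thm_existence} applies.

Each component of $\beta$ is a signed sum of the integrals $\int_{E_{2j-2}}^{E_{2j-1}}Q\,d\la/|\mu|$. Thus $\beta$ is real for real $(\bx,\bu)$. Since $\partial\beta/\partial\bu$ is invertible, the real implicit function theorem gives a real solution $\bu(\bx)$ of $\beta={\rm const}$. By uniqueness, it is the restriction of the holomorphic one. The last assertion holds because $\beta$ does not change.
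$\Box$

\end{document}
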